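\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{expl}[equation]{Example}
\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbb{S}}\newcommand{\sM}{\mathsf{M}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\vir}{\mathrm{vir}}
\newcommand{\orb}{\mathrm{orb}}\newcommand{\loc}{\mathrm{loc}}
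\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\age}{age}\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Orbifold quantum cohomology of weighted quotients]
{Orbifold quantum cohomology of weighted quotients of a cone and of weighted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Mann and of Coates, Corti, Lee and Tseng, the orbifold quantum
cohomology of a weighted projective space is the Frobenius manifold of a Laurent
polynomial. This has since been extended to toric stacks.

We extend it outside toric geometry. For any affine cone which is smooth away
from its vertex, we prove that the equivariant genus zero Gromov--Witten theories
of all its weighted quotients are equivalent, by an explicit linear
transformation. Combining this with Chow's mirror theorem for $G/P$, we obtain a
big equivariant mirror theorem for all weighted flag varieties. When the
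polarisation is proportional to the anticanonical class, Mann's isomorphism of
Frobenius manifolds holds for all weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History of the problem}

Mirror symmetry predicts that the Frobenius manifold given by the quantum
cohomology of a Fano variety (the A side) also arises from a function, through
K.~Saito's primitive forms (the B side). In 2000, Barannikov \cite{Ba} proved this
for $\PP^n$. In 2005, Mann \cite{Ma1} compared $\PP(w_0,\dots,w_n)$ with the
following variant of a function studied by Douai and Sabbah \cite{DS}:
\begin{equation}\label{eq:mann}
 u_0+\dots+u_n\quad\text{on}\quad\{u_0^{w_0}\cdots u_n^{w_n}=1\}.
\end{equation}
He proved a \emph{classical correspondence}, between orbifold cohomology and a
graded Jacobian ring. For $\sum w_i$ prime to the weights, he reduced the
\emph{quantum correspondence}, that is, the isomorphism of Frobenius manifolds, to
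a conjecture on some Gromov--Witten invariants. Coates, Corti, Lee and Tseng
\cite{CCLT} proved the conjecture, and the correspondence holds for all weights
\cite{Ma2}. Coates, Corti, Iritani and Tseng \cite{CCIT3} later treated the big
equivariant quantum cohomology of all semiprojective toric Deligne--Mumford stacks.

In another direction, Rietsch \cite{Ri} constructed mirrors of the flag varieties
$G/P$. Their Gauss--Manin connection was identified with the small equivariant
quantum connection by Lam and Templier \cite{LT} in the minuscule case, and by Chow
\cite{Ch1} in general. The weighted flag varieties of Corti and Reid \cite{CR}
include both $\PP(w)$ and $G/P$. One has $I$-functions for those which are toric
complete intersections \cite{Wa} or quotients of representations \cite{We}, but we
know of no analogue of Mann's theorem for this class.

In \eqref{eq:mann} the weights change the hypersurface and not the function. Our
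first result shows that this reflects a general property of cones. By a
\emph{cone} we mean an affine variety $C$ with an action of a torus $T$ and a fixed
point $o$, such that $C^\circ=C-\{o\}$ is smooth. A \emph{system of weights} is a
cocharacter $w$ of $T$ such that $\lim_{s\to0}w(s)y=o$ for all $y\in C$. It defines
a projective orbifold $X_w=[C^\circ/_w\,\CC^*]$, possibly with generic stabiliser.
Every polarised projective manifold with a torus action is of this form, and the
other systems of weights on its cone give its weighted versions. The equivariant
genus zero descendant invariants of $X_w$ are encoded in Givental's cone $\cL_w$,
which contains the small $J$-function $J_w$.

\begin{thm}[Change of weights]\label{thm:weights}
Let $w,w'$ be systems of weights on a cone, and let $\Phi_{w',w}$ be the linear
operator \eqref{eq:Phi}.
\begin{enumerate}
\item $\Phi_{w',w}$ maps $\cL_w$ bijectively onto $\cL_{w'}$.
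\item Suppose that $X_w$ is a Fano manifold with no rational curve of anticanonical
degree one, and that $c_1(X_w)$ is proportional to $c_1(\cO(1))$. Then
$J_{w'}=\Phi_{w',w}J_w$.
\end{enumerate}
\end{thm}

No assumption is made on the fixed loci or on the invariant curves, and $C$ need
not be a complete intersection.

Now let $G$ be a simple group, $L$ an ample line bundle on $G/P$, and $C$ the
corresponding cone. The orbifolds $X_w$ are the weighted flag varieties. Rietsch's
construction gives a smooth affine variety $Y$ of the same dimension as $C$, a
function $W$, a volume form $\Omega$, and an invertible function $\pi^\xi$ for each
cocharacter $\xi$ of $T$ (see \S\ref{sec:mirror}). We put
\[
 U_w=\{\pi^w=1\}\subset Y,\qquad f_w=W|_{U_w},\qquad \omega_w=\Omega/d\log\pi^w .
\]
For $\PP^n$ this is \eqref{eq:mann}. In the next two statements $w$ is arbitrary and
$L$ is proportional to the anticanonical class of $G/P$, which is automatic when
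$P$ is maximal.

\begin{thm}[Quantum correspondence]\label{thm:quantum}
The function $f_w$ has finitely many critical points, and its Brieskorn lattice is
isomorphic to the small quantum connection of $X_w$. The formal Frobenius manifold
of the big orbifold quantum cohomology of $X_w$ is isomorphic to that of the
universal unfolding of $f_w$, for a primitive form whose value at the origin is a
constant multiple of $[\omega_w]$.
\end{thm}

\begin{thm}[Classical correspondence]\label{thm:classical}
The graded ring of $\Jac(f_w)$ for the Malgrange--Kashiwara filtration, with a
constant multiple of the residue pairing, is isomorphic to $H^*_{\orb}(X_w)$ as a
graded Frobenius algebra.
\end{thm}

For arbitrary $L$, Theorem \ref{thm:equiv} identifies the big equivariant quantum
connection of $X_w$ with a completed Brieskorn lattice, as \cite{CCIT3} does for
toric stacks. We remove the completion only under the proportionality hypothesis.
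Also, we do not prove that $f_w$ is tame, so we do not compare our primitive form
with the one selected by Hodge theory in \cite{DS}.

\subsection{Frobenius manifolds}\label{sec:frob}

Let $f$ have finitely many critical points on a smooth affine variety $U$ of
dimension $n$. Its Brieskorn lattice is
\[
 G_0(f)=\Omega^n(U)[z]/(zd+df\wedge)\Omega^{n-1}(U)[z].
\]
Let $\mathsf f=f+\sum x_i\varphi_i$, where the $\varphi_i$ give a basis of
$\Jac(f)$. The $(z,x)$-adically completed lattice of $\mathsf f$ has the connection
$\nabla_{\partial_i}=\partial_i+\varphi_i/z$,
$\nabla_{z\partial_z}=z\partial_z-\mathsf f/z$. It also has the higher residue
pairing $K$, which reduces to the residue pairing modulo $z$ and is such that $z^nK$
is flat \cite{Sa}.

For a Fano orbifold $X$ of dimension $n$, the module $H^*_{\orb}(X)[[z,\tau]]$ has
the connection $\nabla_a=\partial_a+z^{-1}a\star$,
$\nabla_{z\partial_z}=z\partial_z-z^{-1}\mathfrak E\star+\deg$, where $\mathfrak E$
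is the Euler field. It also has the pairing $\langle a(-z),b(z)\rangle$. Suppose that
these two sets of data are isomorphic over a formal isomorphism $x\mapsto\tau$. Then
the preimage of $1$ is a primitive form, and its Frobenius manifold is the quantum
cohomology of $X$. We prove Theorem \ref{thm:quantum} in this way. The comparison of
initial conditions used in \cite{Ma1} is not available, since the origin need not be
semisimple.

\subsection{The A side}

In Section \ref{sec:prelim} we attach to a series $I$ a family of classes $I[\xi]$,
indexed by all rational cocharacters. In Section \ref{sec:A} we show that $I$ lies on
$\cL_w$ if and only if it satisfies a local condition along the fixed loci and every
$I[\xi]$ is a non-localised class. Neither condition depends on $w$.

This follows the pattern of the characterisations of Givental, Brown \cite{Br},
Coates--Corti--Iritani--Tseng \cite{CCIT2} and Fan--Lee \cite{FL}. The local
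condition is theirs, and the second condition replaces their recursion relations.
The classes $I[\xi]$ come from a fractional version of the shift operators, which
Iritani \cite{Ir1} used to prove the toric mirror theorem. Our geometric argument
adapts his and that of Coates \cite{Co}. The principle that shift operators are the
Novikov variables of a quotient is due to Teleman and to Iritani and Sanda (see
\cite{Ir2}, and \cite{Go} for a recent result). Those works compare a smooth variety
with its quotient. Here we compare two quotients of a singular variety, and obtain
an equivalence.

\subsection{The B side}

In Section \ref{sec:B} we show that one module is the equivariant Brieskorn lattice
of every $f_w$, and that its deformations give points of the cone of $G/P$. This is
where Chow's theorem enters; Theorem \ref{thm:weights} does not depend on it. The
correspondences are proved in Section \ref{sec:corr}.

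\section{Preliminaries on cones}\label{sec:prelim}

\subsection{Notation}

Cohomology has complex coefficients, we keep only its even part, and degrees are
complex degrees. Let $C$ be a cone of dimension $n+1$, and let $N$ be the
cocharacter lattice of $T$. We embed $C$ in a representation of $T$, with $o$ at the
origin, whose characters are positive on all systems of weights. Then $X_w$ is a
smooth closed substack of a weighted projective space, and it inherits $\cO(1)$.

For $\xi\in N_\QQ$, let $C^\xi\subset C^\circ$ be the fixed locus of
$g_\xi=\exp(2\pi i\xi)$, and put $H(\xi)=H^*_T(C^\xi)$. This is the cohomology of the
projective orbifold $[C^\xi/_w\,\CC^*]$, equivariant for a subtorus complementary to
$w$. It is thus free over $R_w=\Sym(w^\perp)$, where $w^\perp\subset N^*_\CC$. A
character $\chi$ defines an equivariant lift of $\chi(w)c_1(\cO(1))$. The sectors of
$X_w$ are the $[C^{dw}/_w\,\CC^*]$ with $d\in\QQ/\ZZ$. We give the label $d$ to the
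sector on which $\cO(1)$ has age $\{-d\}$.

A \emph{fixed component} is a connected component $F$ of the union of the
one-dimensional $T$-orbits of $C^\circ$. The $F_w=[F/_w\,\CC^*]$ are the components of
the fixed locus of $X_w$. There is a unique primitive character $\chi_F$, positive on
systems of weights, whose kernel $T_F$ acts trivially on $F$. Put
$N_F=\ker\chi_F\subset N_\QQ$ and $F^\xi=F\cap C^\xi$. The latter depends only on
$\chi_F(\xi)$. Each $w$ gives a splitting
\begin{equation}\label{eq:split}
 H^*_T(F^\xi)=H^*_{T/T_F}(F^\xi)\otimes R_w ,
\end{equation}
where we view $R_w$ as the polynomial functions on $N_F\otimes\CC$. For $v\in N_F$, let
$\partial_v$ be the derivation which kills the first factor and sends a character
$\chi$ to $\chi(v)$. It does not depend on $w$.

In $H^*_T(F^\xi)[z]$, invert the rational linear forms $\chi+cz$ which do not vanish
identically on $N_F\times\QQ$. Let $H(\xi)_\loc$ be the direct sum of these rings over
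all $F$. It contains $H(\xi)[z]$, by the localisation theorem. An element of
$H(\xi)_\loc$ is \emph{regular} if its expansion at $z=\infty$ has coefficients in
$H(\xi)$.

\subsection{The operators $\Phi_{w',w}$}

Over $F^\xi$, decompose the normal bundle $\cN_F$ of $F$ in $C^\circ$ under $T_F$ and
$g_\xi$. Let $\rho$ run over the equivariant Chern roots of the summands. Call
$c\in\QQ$ \emph{admissible} for $(\rho,\xi)$ if $g_\xi$ acts on the summand of $\rho$
by $e^{2\pi ic}$, and let $c_{\rho,\xi}$ be the admissible number in $(-1,0]$. If
$v=\xi'-\xi$ lies in $N_F$, put
\begin{equation}\label{eq:S}
 S^F_{\xi',\xi}=\prod_\rho
 \frac{\prod_{c\le0}(\rho+cz)}{\prod_{c\le\partial_v\rho}(\rho+cz)}\;e^{z\partial_v},
\end{equation}
where $c$ is admissible for $(\rho,\xi')$. Stirling's series
\[
 \gamma(y)=\frac{y\log y-y}{z}+\frac{\log y}{2}
 +\sum_{m\ge2}\frac{B_m}{m(m-1)}\Big(\frac zy\Big)^{m-1}
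\]
satisfies $\gamma(y)-\gamma(y-z)=\log y$. Hence, after expansion at $z=0$,
\begin{equation}\label{eq:Delta}
 S^F_{\xi',\xi}=\Delta_{\xi'}\,e^{z\partial_v}\,\Delta_\xi^{-1},\qquad
 \Delta_\xi=\prod_\rho\exp\gamma(\rho+c_{\rho,\xi}z).
\end{equation}
In particular $S^F_{\xi'',\xi'}S^F_{\xi',\xi}=S^F_{\xi'',\xi}$.

Let $x$ be a finite set of formal parameters, which we enlarge when needed. Let
$\cH_w$ be the space of series $I=\sum_{d\in\QQ}q^dI_d$ with
$I_d\in H(dw)_\loc[[x]]$, in which the exponents of $q$ are bounded below in the
coefficient of each monomial $x^a$. A series is \emph{small} if it has no term
$x^0q^d$ with $d\le0$. For $\xi\in N_\QQ$, define $I[\xi]\in H(\xi)_\loc[[x]]$ by
\[
 I[\xi]|_F=S^F_{\xi,dw}(I_d|_F),\qquad d=\chi_F(\xi)/\chi_F(w).
\]
Then $I[dw]=I_d$, and
\begin{equation}\label{eq:family}
 I[\xi']|_F=S^F_{\xi',\xi}\,I[\xi]|_F\qquad\text{whenever }\xi'-\xi\in N_F .
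\end{equation}
Thus $\cH_w$ is the space of families satisfying \eqref{eq:family} whose coefficient
of each $x^a$ vanishes on $F$ for $\chi_F(\xi)\ll0$. This description does not
involve $w$, so we obtain an isomorphism
\begin{equation}\label{eq:Phi}
 \Phi_{w',w}:\cH_w\longrightarrow\cH_{w'},\qquad I\longmapsto\sum_dq^dI[dw'] .
\end{equation}
It is continuous for the $q$-adic topologies, fixes $1$ and preserves smallness. For
$\chi\in N^*_\CC$ and $\nu\in N$, it commutes with the operators
\[
 (\hat\chi I)[\xi]=(\chi+z\chi(\xi))I[\xi],\qquad (\bS^\nu I)[\xi]=I[\xi-\nu].
\]
On $\cH_w$ we have $\hat\chi=\chi+\chi(w)zq\partial_q$ and $\bS^w=q$.

\begin{rem}\label{rem:grading}
Suppose that $c_1^T(C^\circ)$ is a rational character $\kappa$, that is,
$c_1(X_w)=\kappa(w)c_1(\cO(1))$. Grade $\cH_w$ by the orbifold degree, with $\deg z=1$
and $\deg q=\kappa(w)$. Let $\age(\xi)$ be the age of $g_\xi^{-1}$ on the tangent bundle
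of $C^\circ$. The operator \eqref{eq:S} has degree
\[
 \sum_\rho(c_{\rho,\xi'}-c_{\rho,\xi}-\partial_v\rho)
 =\age(\xi)+\kappa(\xi)-\age(\xi')-\kappa(\xi').
\]
Hence $\Phi_{w',w}$ preserves the grading.
\end{rem}

\begin{expl}\label{ex:Pw}
Let $C=\CC^{n+1}$, with characters $\chi_0,\dots,\chi_n$. The family
\[
 J[\xi]=\prod_i\frac{\prod_{c\le0}(\chi_i+cz)}{\prod_{c\le\xi_i}(\chi_i+cz)}
 \qquad(c\equiv\xi_i\bmod\ZZ)
\]
satisfies \eqref{eq:family}. Along the line through $(1,\dots,1)$ it gives the
$J$-function of $\PP^n$. Along the line through $w$ it gives that of $\PP(w)$, as found
in \cite{CCLT}.
\end{expl}

\section{Orbifold quantum cohomology of the quotients $X_w$}\label{sec:A}

We first recall Givental's cone. We then characterise its points, and deduce Theorem
\ref{thm:weights}.

\subsection{Gromov--Witten invariants and Givental's cone}

Let $\cH_w^+\subset\cH_w$ consist of the series with coefficients in $H(dw)[z]$. Let
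$\mathcal K_{k+1,e}$ be the stack of genus zero twisted stable maps to $X_w$, with
markings $0,\dots,k$, on which $\cO(1)$ has degree $e$ \cite{AGV}. Let $\psi_i$ be the
cotangent classes of the coarse curve. The cone $\cL_w$ is the set of series
\begin{equation}\label{eq:cone}
 \cJ(\bt)=1+\frac{\bt(-z)}{z}+\sum_{k,e}\frac{q^e}{k!}\,\widetilde\ev_{0*}
 \Big(\frac{\prod_{i=1}^k\ev_i^*\bt(\psi_i)}{z(z-\psi_0)}
 \cap[\mathcal K_{k+1,e}]^\vir\Big),
\end{equation}
where $\bt\in\cH^+_w$ is small. Here $\widetilde\ev_{0*}$ is the push-forward to the
rigidified inertia stack, multiplied by the order of the marking and followed by the
inversion of sectors. The degree of a line bundle on a twisted curve is congruent to
the sum of its ages, so the coefficient of $q^d$ lies in the sector $d$. By virtual
localisation \cite{GP}, we have $\cL_w\subset\cH_w$. We put $J_w=\cJ(0)$. Since $x$ is
arbitrary and the divisor equation separates curve classes, $\cL_w$ determines all genus
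zero descendant invariants of even classes.

We use the following standard facts \cite{Gi,CCIT1}. For $I\in\cL_w$, let $\cT_I$ be $z$
times the tangent space at $I$. There is a unique small $\tau$, independent of $z$, such
that
\begin{equation}\label{eq:tangent}
 I\in\cT_I=\sM_\tau\cH_w^+,\qquad\text{where }\sM_\tau(a)=z\partial_a\cJ(\tau)
\end{equation}
is extended linearly in $z$. The operator $\sM_\tau$ is the identity modulo small terms.
It is a fundamental solution of the quantum connection pulled back by $\tau$: for
$\chi(w)=1$,
\begin{equation}\label{eq:conn}
 z\partial_{x_i}\sM_\tau=\sM_\tau\big(z\partial_{x_i}+\partial_{x_i}\tau\star\big),\qquad
 \hat\chi\,\sM_\tau=\sM_\tau\big(zq\partial_q+(\chi+q\partial_q\tau)\star\big).
\end{equation}
The next lemma goes back to \cite{CG}; see also \cite{Br}.

\begin{lem}\label{lem:flow}
Extend the scalars from $R_w$ to a field $\mathbb K$, and let $\partial$ be a derivation
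of $\mathbb K$ which kills $R_w$. Let $P(s)$ be a formal series in $s$ whose coefficients
are polynomials in the $\hat\chi$ and in $z\partial$ over $\mathbb K[z]((q))[[x]]$. If
$z\partial_sI=P(s)I$ and $I(0)$ lies on the cone, then so does $I(s)$.
\end{lem}

\begin{proof}
The first identity in \eqref{eq:conn} holds for $\partial$ as well. So for every point
$I$ of the cone, $\cT_I$ contains $I$ and is stable under $P(s)$. Hence the vector field
$I\mapsto P(s)I/z$ is tangent to the cone. Its flow can therefore be computed in the
coordinate $\bt$, order by order in $s$.
\end{proof}

\subsection{A characterisation of the cone}

The \emph{twisted cone} of $F_w$ is defined by \eqref{eq:cone} for $F_w$, with the
virtual classes and the Poincar\'e pairing twisted by the inverse equivariant Euler class
of $\cN_F$. Its scalars are in $\Frac R_w$, and $\bt$ may be a power series in $z$ (see
\cite[\S2.4]{CCIT2}).

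\begin{thm}\label{thm:char}
Let $I\in\cH_w$ with $I-1$ small. Then $I\in\cL_w$ if and only if both of the following
hold.
\begin{itemize}
\item[(L)] For every $F$, the expansion of $I|_F$ at $z=0$ lies on the twisted cone of $F_w$.
\item[(R)] For every $\xi\in N_\QQ$, the class $I[\xi]$ is regular.
\end{itemize}
\end{thm}

We need three lemmas.

\begin{lem}\label{lem:L}
Every $I=\cJ(\bt)$ satisfies \textup{(L)}.
\end{lem}

\begin{proof}
This is the localisation argument of \cite{Br,CCIT2,FL}. Consider a fixed stable map which
contributes to $I|_F$. If the component carrying the marking $0$ is not mapped into $F_w$,
then $\psi_0$ has nonzero weight, and $z$ times the contribution has no pole at $z=0$.
Write $\bt_F(-z)/z$ for the sum of these contributions and of $\bt(-z)|_F/z$. In the other
case, cut out the maximal connected subcurve which contains the marking $0$ and maps into
$F_w$. It contributes the twisted virtual class. At each of its other special points, the
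sum over markings and over attached branches is $\bt_F(\psi)$. So $I|_F$ is the point of
the twisted cone with argument $\bt_F$.
\end{proof}

\begin{lem}\label{lem:R}
Every $I=\cJ(\bt)$ satisfies \textup{(R)}.
\end{lem}

\begin{proof}
Choose $m\ge2$ with $m\xi\in N$, and put
\[
 E=\big[\big(C^\circ\times(\CC^2-\{0\})\big)/(\CC^*)^2\big],\qquad
 (s,t)\cdot(y,a,b)=\big(w(s)\,(m\xi)(t)\,y,\;t^ma,\;tb\big).
\]
This is a bundle over $\PP(m,1)$ with fibre $X_w$. Let $0=\{a=0\}$ and $\infty=\{b=0\}$,
and let $\mathcal A,\mathcal B$ be the line bundles defined by $s,t$. The element
$(1,e^{2\pi i/m})$ defines a sector of $E$ over $\infty$, whose rigidification is
$[C^\xi/_w\,\CC^*]$.

Let a further torus $\CC^*_z$ scale $b$, and call $z$ the weight of the tangent line to the
base at $0$. This torus acts trivially on the fibre over $\infty$. Through the projection
$E\to[C^\circ/T]$, the equivariant cohomology of the above sector is $H(\xi)[z]$, and that
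of the sector $d$ of the fibre over $0$ is $H(dw)[z]$. A character $\chi$ pulls back to the
line bundle $\mathcal A^{\chi(w)}\otimes\mathcal B^{m\chi(\xi)}$.

Consider genus zero twisted stable maps to $E$ with $\deg\mathcal B=1/m$ and
$\deg\mathcal A=e$, having a marking $p$ in the above sector and $k$ other markings. Exactly
one component, the \emph{section}, is not contained in a fibre. Let $Z_{k,e}$ be the locus
of $\CC^*_z$-fixed maps for which $p$ is the only point over $\infty$. Smoothing a node of
the section over $\infty$ has nonzero weight. So $Z_{k,e}$ is open and closed in the fixed
locus, and in particular proper. On it, all other markings and components lie over $0$. Let
$Q$ be the coefficient of $q^0$ in
\[
 \sum_{k,e}\frac{q^e}{k!}\,\ev_{p*}\Big(
 \frac{\prod_{i=1}^k\ev_i^*\bt(\psi_i)}{\mathrm{Euler}(N^\vir)}\cap[Z_{k,e}]^\vir\Big).
\]
The $\CC^*_z$-weights of $N^\vir$ are nonzero, so $Q$ has coefficients in
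$H(\xi)((z^{-1}))$. We show that $Q=I[\xi]$ by localising further with respect to $T$.

In a fixed map the section is a constant section through some $F$. These sections are
parametrised by $[F^\xi/_w\,\CC^*]$, which $\ev_p$ embeds in $[C^\xi/_w\,\CC^*]$. On such a
section the line bundle of $\chi_F$ has degree zero. Hence $\mathcal A$ has degree $-d$,
where $d=\chi_F(\xi)/\chi_F(w)$. In particular $e$ is bounded below, so $Q$ is a finite sum
in each degree in $x$. The line bundle of a character $\chi$ has degree $\chi(v)$, where
$v=\xi-dw\in N_F$. Therefore a class in $H^*_T(F^\xi)$ evaluated over $0$ equals its image
under $e^{z\partial_v}$ evaluated at $p$.

A line of $\cN_F$ with Chern root $\rho$ at $p$ has degree $\partial_v\rho$ on the section.
The Euler class of its $H^0-H^1$ is
\[
 \prod_{c\le\partial_v\rho}(\rho+cz)\Big/\prod_{c<0}(\rho+cz),
\]
with $c$ admissible for $(\rho,\xi)$. Pushing forward by $\ev_p$ and restricting to $F^\xi$
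supplies the factors with $c=0$. The directions tangent to $F_w$ contribute only the tangent
space to the space of sections. So the section contributes the operator $S^F_{\xi,dw}$.

Over $0$ there is either no special point, or one marking, or a stable map to the fibre
attached at a node of some order $r$. These cases give the factors
\[
 1,\qquad \frac{\bt(-z)}{z},\qquad \frac{r}{z(z-\psi_0)} .
\]
Here $1/z$ comes from moving the special point along the section, and $(z-\psi_0)/r$ from
smoothing the node. Gluing is a fibre product over the rigidified inertia stack
\cite[\S5]{AGV}. The three cases are thus the localisation contributions along $F$ of the
three terms of \eqref{eq:cone}. Since the section has degree $-d$, the coefficient of $q^0$
selects $I_d$. Hence $Q|_F=S^F_{\xi,dw}(I_d|_F)=I[\xi]|_F$.
\end{proof}

\begin{lem}\label{lem:morse}
Let $v\in N_F$. Suppose that $\alpha\in H(\xi)$ vanishes on $F'^{\,\xi}$ for every $F'$ with
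$\chi_{F'}(v)<0$. Then $\alpha|_{F^\xi}$ is divisible by the product $e^-$ of the roots $\rho$
with $c_{\rho,\xi}=0$ and $\partial_v\rho<0$.
\end{lem}

\begin{proof}
Let $y_i$ be coordinates on the ambient representation, with characters $\chi_i$. The variety
$C^\xi$ retracts equivariantly onto its intersection with $\{\sum\chi_i(w)|y_i|^2=1\}$. On
this compact manifold, $\mu=\sum\chi_i(v)|y_i|^2$ is the pull-back of the moment map of $v$ on
$[C^\xi/_w\,\CC^*]$. Its value on $F'$ is $\chi_{F'}(v)/\chi_{F'}(w)$.

The function $\mu$ is Morse--Bott and equivariantly perfect \cite{Ki}. The equivariant
cohomology of each critical manifold injects into that of the $F'^{\,\xi}$ which it contains.
By induction on the critical values, $\alpha$ vanishes on $\{\mu\le-\varepsilon\}$ for small
$\varepsilon>0$. By the Thom isomorphism, its restriction to the critical set of level $0$ is
divisible by the Euler class of the negative normal bundle. On $F^\xi$ this class is $e^-$.
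\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The conditions are necessary by Lemmas \ref{lem:L} and \ref{lem:R}. Conversely, let $I$ satisfy
them. Define $\bt(-z)$ as the polynomial part of $z(I-1)$ at $z=\infty$. It is small, and it lies
in $\cH^+_w$ by (R). Then $y=I-\cJ(\bt)$ is $O(z^{-2})$ and satisfies (R).

Suppose that $y\ne0$. Order the monomials $x^aq^d$ first by $|a|$ and then by $d$, and take a
minimal one occurring in $y$. From now on we keep only the coefficient of $x^a$, so that
$y_d\neq0$ and $y_{d'}=0$ for $d'<d$. We show that each $zy_d|_F$ is a polynomial in $z$. As it
is $O(z^{-1})$, this is a contradiction.

There is no pole at $z=0$. Indeed, by (L), the polar part of $zy|_F$ at $z=0$ is a sum of terms
containing the difference of the two arguments $\bt_F$ and at least one more small factor. This
difference is the non-polar part of $zy|_F$, so it has no monomial below $x^aq^d$.

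Any other pole lies along $\chi+z=0$, with $\chi$ rational and nonzero on $N_F$. Choose
$v\in N_F$ with $\chi(v)=-1$, and put $\xi=dw+v$. The class $y[\xi]|_{F'}$ is computed from
$y_{d'}$ with $d'=d+\chi_{F'}(v)/\chi_{F'}(w)$. It vanishes if $\chi_{F'}(v)<0$. By (R) and
Lemma \ref{lem:morse}, $y[\xi]|_F$ is divisible by $e^-$ in $H^*_T(F^\xi)((z^{-1}))$. In
\eqref{eq:S}, the factors with $c=0$ multiply to $e^-$, and the other factors are units of this
ring. So $e^{z\partial_v}y_d|_F$ belongs to this ring, and has no pole along $\chi=0$. Since
$e^{z\partial_v}(\chi+z)=\chi$, the class $y_d|_F$ has no pole along $\chi+z=0$.
\end{proof}

\subsection{Change of weights}

\begin{proof}[Proof of Theorem \ref{thm:weights}\,(1)]
Let $I\in\cL_w$ and $I'=\Phi_{w',w}I$. As $\Phi_{w,w'}$ is the inverse of $\Phi_{w',w}$, it
suffices to show that $I'\in\cL_{w'}$. Condition (R) holds because $I'[\xi]=I[\xi]$. We fix $F$
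and check (L) in three steps.

\emph{The untwisted cone.} Let $B=[F/(T/T_F)]$, and let $h\in H^2(B)$ be the class of $\chi_F$.
Take a small ball in $N_F\otimes\CC$ on which the weights of $\cN_F$ do not vanish, and let
$\mathbb K$ be its field of meromorphic functions. Let $\cL_B$ be the set of series
$c\,e^{\sigma/z}\cJ^\sigma(\bt)$, where:
\begin{itemize}
\item $c\in\mathbb K^*$, and $\sigma=\sigma_0+\sigma_1$ is holomorphic with values in
$H^0(B)\oplus H^2(B)$;
\item $\cJ^\sigma$ is \eqref{eq:cone} for $B$, with curves of class $\beta$ weighted by
$e^{\sigma_1\cdot\beta}$;
\item $\bt$ has scalars in $\mathbb K[[z]]$, and is the sum of a small series and an element of
$H^*(B)\otimes\mathbb K[[z]]$ whose terms have degree at least $2$ (with $\deg\mathbb K=0$).
\end{itemize}
Each coefficient of $\cJ^\sigma(\bt)$ is a finite sum, for dimension reasons. By the dilaton,
string and divisor equations, $\cL_B$ is the cone of $B$ continued to arguments which are not
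small. So \eqref{eq:tangent}, \eqref{eq:conn} and Lemma \ref{lem:flow} apply to it.

\emph{Removing the twist.} Tseng's quantum Riemann--Roch theorem (\cite{Ts}, see also
\cite[\S4]{CCIT1}) says that the twisted cone of $F_w$ is obtained from its untwisted cone by
multiplying the coefficient of $q^d$ by $\Delta_{dw}$. The theorem is stated for formal
characteristic classes. It specialises to the inverse Euler class, because the part depending on
the rank only rescales sectors and Novikov variables, and the rest has positive degree.

Next, $F_w$ is the gerbe of $\chi_F(w)$-th roots of $\cO(1)$ on $B$. For the sectors and degrees
occurring in \eqref{eq:cone}, a stable map to $B$ has exactly one lift to $F_w$. The virtual class
pushes forward to $1/\chi_F(w)$ times the virtual class (\cite{AJT} if $B$ is a variety, \cite{TT}
in general). The Poincar\'e pairing is divided by the same number. Hence
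$q^d\mapsto q^{d\chi_F(w)}$ identifies the untwisted cones of $F_w$ and $B$. Altogether, (L) for
$I$ is equivalent to
\[
 y:=\sum_dq^{d\chi_F(w)}\Delta_{dw}^{-1}I_d|_F\ \in\ \cL_B ,
\]
where the coefficients are read in the splitting \eqref{eq:split} given by $w$. Define $y'$ in the
same way from $I'$ and $w'$.

\emph{Comparison.} Put $u=w'/\chi_F(w')-w/\chi_F(w)\in N_F$. By \eqref{eq:Delta}, the coefficient of
$q^k$ in $y'$ is obtained from that of $y$ by applying $e^{kz\partial_u}$. The lifts of a linear form
$\ell$ on $N_F$ to $w^\perp$ and $w'^\perp$ satisfy $\ell_w=\ell_{w'}+\ell(u)h$. So the change of
splitting is $e^{h\partial_u}$, and
\[
 y'=y(1),\qquad\text{where } y(s)=\exp\big(s(h+zq\partial_q)\partial_u\big)\,y .
\]
We have $z\partial_sy(s)=\hat h\,(z\partial_u)\,y(s)$. By Lemma \ref{lem:flow}, the Taylor series of
$y(s)$ at $s=0$ lies on $\cL_B$.

To reach $s=1$, write $y=c\,e^{\sigma/z}\cJ^\sigma(\bt)$. Taylor's formula gives
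$y(s)=c\,e^{\sigma(s)/z}y_1(s)$ with $\sigma(s)=\sigma+sh\,\partial_u\sigma_0$. Each coefficient of
$q^k$ in $y_1(s)$ is a polynomial in $s$ times $e^{sk\partial_u\sigma_0}$. Modulo small terms,
$y_1(s)$ is $1$ plus terms of positive degree. Let $\bt_s(-z)$ be the non-polar part of $z(y_1(s)-1)$.
Then $y_1(s)=\cJ^{\sigma(s)}(\bt_s)$ is a family of identities between exponential polynomials in
$s$. They hold formally at $s=0$, hence for all $s$. So $y'\in\cL_B$, which is (L) for $I'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}\,(2)]
Let $c_1(X_w)=r\,c_1(\cO(1))$. By (1) and Remark \ref{rem:grading}, the series
$I=\Phi_{w,w'}J_{w'}$ equals $\cJ(\bt)$ for a small $\bt$ which is homogeneous of degree $1$. As
$\deg q=r>0$ and all classes on $X_w$ have integral degree, $\bt=cq^{1/r}$ for a constant $c$. By the
string equation, $I=e^{cq^{1/r}/z}J_w$.

Suppose that $c\neq0$. By hypothesis $J_w$ has no term in $q^{1/r}$, so $I_{1/r}=c/z$. Choose $F$ with
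$\chi_F(w')/\chi_F(w)$ maximal, and choose $d>0$ with $v=dw'-w/r\in N_F$. Then $\chi_{F'}(v)\le0$ for
all $F'$. So the moment map of $v$ is maximal on $F$, and all $\partial_v\rho\le0$. By \eqref{eq:S}, the
coefficient of $q^d$ in $J_{w'}|_F$ is $c/z$ times a nonzero polynomial in $z$. This contradicts
$J_{w'}=1+O(z^{-2})$.
\end{proof}

\section{The Brieskorn lattice attached to the functions $f_w$}\label{sec:B}

From now on $G$ is simple and simply connected, with maximal torus $T_G$, and $L$ is ample on $G/P$. The
variety $C^\circ$ is the complement of the zero section in $L^{-1}$, and $T$ is the image of
$T_G\times\CC^*$ in its automorphism group. Scaling the fibres gives a system of weights $\one$, with
$X_\one=G/P$. The fixed components are the fibres over the $T_G$-fixed points. The class $c_1^{T_G}(L)$
takes distinct values at these points.

We write $\xi\in N_\QQ$ as $(\nu,k)$, with $\nu$ a rational cocharacter of $T_G$ and $k\in\QQ$. Let $F_0$ be
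the fibre over the base point, on which $T_G$ acts by $\varpi$. Then $\xi\in N$ if and only if $\nu$ is a
coweight and $\chi_{F_0}(\xi)=k+\langle\varpi,\nu\rangle$ is an integer.

\subsection{The mirror of the cone}\label{sec:mirror}

In the form used in \cite{LT,Ch2}, Rietsch's mirror is the subvariety $B_-\cap UZ\dot w_PU$ of the Langlands
dual group $G^\vee$. Here $U$ is the maximal unipotent subgroup opposite to the Borel subgroup $B_-$. The torus
$Z$ is the centre of the dual Levi subgroup, and has one coordinate $q_i$ for each Schubert curve $\beta_i$. The
mirror comes with a projection to $Z$, a fibrewise volume form, a function $W$, and the projection $p$ from $B_-$
to the maximal torus.

Let $Y$ be its pull-back along $q_i=\mathsf q^{L\cdot\beta_i}$. Let $\Omega$ be the product of $d\log\mathsf q$ and
the fibrewise volume form. Left translation by $Z$ gives $Y\simeq\CC^*\times Y_1$ with $Y_1=B_-\cap U\dot w_PU$. The
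variety $Y_1$ lifts to the simply connected cover of $G^\vee$, hence so does $p_1=p|_{Y_1}$. Thus
\[
 \pi^\xi=\mathsf q^kp^\nu=\mathsf q^{\chi_{F_0}(\xi)}p_1^\nu
\]
is an invertible function on $Y$ for every $\xi=(\nu,k)\in N$. If $w$ is a system of weights, then
$\chi_{F_0}(w)>0$. So $\pi^w$ is a submersion and $U_w$ is smooth.

Let $(\xi_i)$ be a basis of $N_\QQ$, with dual basis $(\chi_i)$. Let $\cG$ be the top cohomology of the complex
\begin{equation}\label{eq:complex}
 \Big(\Omega^\bullet(Y)\otimes\Sym(N^*_\CC)[z],\quad
 zd+\big(dW-\textstyle\sum_i\chi_i\,d\log\pi^{\xi_i}\big)\wedge\Big).
\end{equation}
For $\xi\in N$, let $\bS_B^\xi$ be multiplication by $\pi^\xi$ combined with the substitution
$\chi\mapsto\chi-z\chi(\xi)$. It commutes with the differential, so it acts on $\cG$.

\begin{lem}\label{lem:relative}
Let $w$ be a system of weights, and take $\xi_0=w$. Then $\cG$ is the equivariant Brieskorn lattice of the family
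$q=\pi^w:Y\to\CC^*$, that is, the top cohomology of the relative complex
\[
 \Big(\Omega^\bullet(Y/\CC^*)\otimes R_w[z],\quad
 zd+\big(dW-\textstyle\sum_{i\ge1}\chi_i\,d\log\pi^{\xi_i}\big)\wedge\Big).
\]
The operator $\bS_B^w$ becomes $q$, and $\chi_0$ becomes the Gauss--Manin connection $z\nabla_{q\partial_q}$. In
particular $\cG/(w^\perp,q-1)\cG=G_0(f_w)$, and $[\Omega]$ maps to $[\omega_w]$.
\end{lem}

\begin{proof}
Let $\theta=d\log\pi^w$. Up to sign and shift, multiplication by $\theta$ embeds the relative complex in
\eqref{eq:complex}. Filter by the degree in $\chi_0$ minus the degree of forms. The graded differential is
$-\chi_0\theta\wedge$. As $\theta$ vanishes nowhere, the complex $(\Omega^\bullet(Y),\theta\wedge)$ is exact. So the
embedding is a quasi-isomorphism. For an $n$-form $\omega$, the defining relation of $\cG$ reads
\[
 \chi_0[\theta\wedge\omega]
 =\big[z\,d\omega+\big(dW-\textstyle\sum_{i\ge1}\chi_i\,d\log\pi^{\xi_i}\big)\wedge\omega\big].
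\]
This is the definition of the Gauss--Manin connection.
\end{proof}

For $w=\one$ we obtain the lattice studied by Chow, pulled back to the curve $q_i=\mathsf q^{L\cdot\beta_i}$. His
theorem therefore gives the following.

\begin{thm}[{\cite[Theorem 1.2]{Ch1}}]\label{thm:chow}
There is an $R_\one[z,q^{\pm1}]$-linear isomorphism $\Xi:\cG\to H^*_{T_G}(G/P)[z,q^{\pm1}]$, where $q=\pi^\one$, with
$\Xi[\Omega]=1$. It takes the Gauss--Manin connection to the small quantum connection. Modulo $z$, it is a ring
isomorphism from the equivariant Jacobian ring to the small equivariant quantum cohomology.
\end{thm}

\begin{rem}\label{rem:gradingB}
Suppose that $c_1(G/P)=r\,c_1(L)$. Then Remark \ref{rem:grading} applies with $\kappa(\nu,k)=rk$. For a system of weights
$w=(\nu,k)$, the number $k$ is the average of the $\chi_F(w)$, so $\kappa(w)>0$. The grading of Rietsch's mirror induces a
$\QQ$-grading on $Y$, with $\deg W=1$, $\deg\Omega=0$ and $\deg\pi^\xi=\kappa(\xi)$. By \cite{Ch1}, the map $\Xi$ is graded.
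\end{rem}

Put $\cI=\sM_0\circ\Xi:\cG\to\cH_\one$. Then $\cI[\Omega]=J_\one$, and $\cI\circ\chi=\hat\chi\circ\cI$ for all $\chi$, by
\eqref{eq:conn}. Chow also compares the shift operators of the coroot lattice. We need all of $N$.

\begin{lem}\label{lem:shift}
After multiplying the functions $\pi^\xi$ by constants, we have $\cI\circ\bS_B^\xi=\bS^\xi\circ\cI$ for all $\xi\in N$.
\end{lem}

\begin{proof}
For each system of weights $w$, the map $\Phi_{w,\one}$ sends $\cT_{J_\one}$ onto a space of the form \eqref{eq:tangent}.
That space is stable under $q^{\pm1}=\bS^{\pm w}$. Systems of weights generate $N$, so every $\bS^\xi$ preserves
$\cT_{J_\one}=\sM_0\cH_\one^+$. The operators $\bS^\xi$ and $\bS_B^\xi$ have the same commutation relations with $q$ and with
the characters. Hence
\[
 A=\sM_0^{-1}\,\bS^{-\xi}\,\sM_0\;\Xi\,\bS_B^\xi\,\Xi^{-1}
\]
is an $R_\one[z]((q))$-linear automorphism of $\cH_\one^+$, and $\sM_0A\sM_0^{-1}$ commutes with
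$zq\partial_q+c_1^{T_G}(L)$. The values of $c_1^{T_G}(L)$ at the fixed points are distinct. So $\sM_0A\sM_0^{-1}$ is diagonal in
the fixed point basis and independent of $q$. It therefore equals $A|_{q=0}$, and is multiplication by an invertible element of
$H^*_{T_G}(G/P)[z]$. This ring is reduced and positively graded, so the element is a constant. The constants form a character of
$N$, which we absorb in the $\pi^\xi$.
\end{proof}

We fix this normalisation. In the situation of Remark \ref{rem:gradingB}, another choice would only multiply $f_w$ by a constant,
up to isomorphism.

\begin{expl}
(1) For $\PP^n$ and $L=\cO(1)$, we have $Y=(\CC^*)^{n+1}$, $W=\sum u_i$ and $\pi^\xi=u^\xi$. Here $[u_i\Omega]=\chi_i[\Omega]$, and
$\bS^{e_i}J=\hat\chi_iJ$ by Example \ref{ex:Pw}. So no constant is needed, and $f_w$ is \eqref{eq:mann}.

(2) The weighted versions of the three-dimensional quadric are the hypersurfaces $\{y_0y_4+y_1y_3=y_2^2\}$ in
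$\PP(k-a,k-b,k,k+b,k+a)$. Use the coordinates of \cite{PR}, with $\delta=p_1p_2-p_3$. Up to the constant above,
\[
 W=p_1+\frac{p_2^2}{\delta}+\frac{\mathsf qp_1}{p_3},\qquad
 \pi^w=\mathsf q^{k-a}p_3^{a-b}\delta^{b}.
\]
The function $f_w$ has $3k$ critical points with $p_1p_2\ne0$, and $k$ more with $p_1=p_2=0$. Their total number is
$\dim H^*_\orb(X_w)=\sum_F\chi_F(w)=4k$.
\end{expl}

\subsection{Unfoldings}

Let $\varphi=\sum x_i\varphi_i$ with $\varphi_i\in\cO(Y)$. Replace $W$ by $W+\varphi$ in \eqref{eq:complex}, take the top cohomology
modulo $(x)^j$, and let $\cG_\varphi$ be the limit over $j$. Lemma \ref{lem:relative} still holds, and we have the connection
$z\nabla_{\partial_i}=z\partial_{x_i}+\varphi_i$. Put
\[
 \widehat\cG_\varphi=\cG_\varphi\otimes_{R_\one[z,q^{\pm1}][[x]]}R_\one[z]((q))[[x]],\qquad q=\pi^\one .
\]
The map $\cI_\varphi[\omega]=\cI[e^{\varphi/z}\omega]$ is well defined from $\widehat\cG_\varphi$ to $\cH_\one$. It takes $\chi$,
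$\bS_B^\xi$ and $\nabla_{\partial_i}$ to $\hat\chi$, $\bS^\xi$ and $\partial_{x_i}$.

\begin{prop}\label{prop:unfold}
The series $I=\cI_\varphi[\Omega]$ lies on $\cL_\one$, and $\cI_\varphi$ is an isomorphism from $\widehat\cG_\varphi$ onto $\cT_I$.
\end{prop}

\begin{proof}
Let $\chi=c_1^{T_G}(L)$, and let $j$ run from $0$ to $\dim H^*(G/P)-1$. The element $\Xi(\chi^j[\Omega])$ is a polynomial in $q$ with
constant term $\chi^j$. By Vandermonde's determinant, these constant terms form a basis over $\mathbb K=\Frac R_\one$. By Nakayama's
lemma, the $\chi^j[\Omega]$ generate $\cG_\varphi$ after extension of scalars to $\mathbb K[z]((q))[[x]]$. Expressing
$[\varphi\Omega]$ in these generators gives
\[
 z\sum_ix_i\partial_{x_i}I=P(x,\hat\chi)\,I,\qquad P(0,\hat\chi)=0 .
\]
Apply Lemma \ref{lem:flow} to $I(sx)$, which equals $J_\one$ at $s=0$. We find that $I$ lies on the cone over $\mathbb K$. Its
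coefficients are regular, because those of $\sM_0$ are. So its argument $\bt$ lies in $\cH_\one^+$, and $I\in\cL_\one$.

For $\psi\in\cO(Y)$, apply this to $\varphi+\varepsilon\psi$ and differentiate at $\varepsilon=0$. This gives
$\cI_\varphi[\psi\Omega]\in\cT_I$. Hence $\cI_\varphi$ maps $\widehat\cG_\varphi$ to the free module $\cT_I$. It is an isomorphism modulo
$x$ by Theorem \ref{thm:chow}, so it is an isomorphism.
\end{proof}

\section{Correspondences}\label{sec:corr}

\subsection{The equivariant correspondence}

\begin{thm}\label{thm:equiv}
Let $L$, $w$ and $\varphi$ be arbitrary. There are a small series $\tau$, independent of $z$, and an isomorphism of
$R_w[z][[x]]$-modules
\[
 \Psi:\widehat\cG_\varphi\longrightarrow\cH^+_w
\]
which takes $\pi^w$ to $q$. It takes the Gauss--Manin connection in $q$ and $x$ to the pull-back by $\tau$ of the big equivariant
quantum connection of $X_w$. For suitable $\varphi$, the $\partial_{x_i}\tau$ generate $\cH_w^+/z\cH_w^+$ over $R_w((q))[[x]]$.
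\end{thm}

\begin{proof}
By Proposition \ref{prop:unfold} and Theorem \ref{thm:weights}, the series $I'=\Phi_{w,\one}I$ lies on $\cL_w$, and $\Phi_{w,\one}$ maps
$\cT_I$ onto $\cT_{I'}=\sM_\tau\cH_w^+$. Put
\[
 \Psi=\sM_\tau^{-1}\circ\Phi_{w,\one}\circ\cI_\varphi .
\]
The compatibilities follow from Lemmas \ref{lem:relative} and \ref{lem:shift} and from \eqref{eq:conn}. In particular,
\begin{equation}\label{eq:KS}
 \Psi[\varphi_i\omega]\equiv\partial_{x_i}\tau\star\Psi[\omega]\pmod z .
\end{equation}
At $x=0$ the submodule $\Psi(\cG)$ is dense, so it contains a basis of $\cH_w^+$ over $R_w[z]((q))$. By Lemma \ref{lem:relative}, this basis
lies in the $R_w[z]$-span of finitely many $\Psi[\varphi_i\Omega]$. Choose these $\varphi_i$. Since $\Psi[\Omega]-1$ is small,
$\Psi[\Omega]$ is invertible for $\star$, and \eqref{eq:KS} gives the last assertion.
\end{proof}

\subsection{Proof of the quantum correspondence}

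We now assume that $c_1(G/P)=r\,c_1(L)$, and prove Theorem \ref{thm:quantum}.

\emph{Removing the completion.} Rational curves on $G/P$ are free, so they have anticanonical degree at least two. By Theorem
\ref{thm:weights}\,(2), we have $I'=J_w$ at $x=0$. So $\tau=0$ and $\Psi[\Omega]=1$ at $x=0$.

Take the $\varphi_i$ homogeneous, and put $\deg x_i=1-\deg\varphi_i$. By Remarks \ref{rem:grading} and \ref{rem:gradingB}, the series $\tau$
has degree $1$ and $\Psi$ is graded. Both $\kappa(\one)$ and $\kappa(w)$ are positive. So modulo any power of $(x)$, homogeneous elements on
either side are finite sums in the respective variable $q$. Therefore $\Psi$ restricts to an isomorphism
\begin{equation}\label{eq:poly}
 \cG_\varphi\simeq\Big(\bigoplus_dq^dH(dw)[z]\Big)[[x]] .
\end{equation}

\emph{The connections.} Set $w^\perp=0$, and let $\mathcal E=\sum(\deg x_i)x_i\partial_{x_i}$. On both sides of \eqref{eq:poly} the grading
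operator equals
\[
 \nabla_{z\partial_z}+\kappa(w)\nabla_{q\partial_q}+\nabla_{\mathcal E}.
\]
On the left this holds because $W+\varphi$ has degree $1$. On the right it holds because $\tau$ has degree $1$ and
$c_1(X_w)=\kappa(w)c_1(\cO(1))$. So $\Psi$ also respects $\nabla_{z\partial_z}$.

Now set $q=1$. For $\varphi=0$ we get $G_0(f_w)\simeq H^*_\orb(X_w)[z]$, as modules with connection. Hence $\Jac(f_w)$ is
finite-dimensional. Choose homogeneous $\varphi_i$ which restrict to a basis of it. By \eqref{eq:KS}, the $\partial_{x_i}\tau(0)$ form a basis
of $H^*_\orb(X_w)$, so $x\mapsto\tau$ is a formal isomorphism.

\emph{The pairings.} Transport the Poincar\'e pairing by $\Psi$, and write $K(a,b)=\langle a,\Theta b\rangle$. Then $\Theta$ is a flat
automorphism of the completed lattice of the universal unfolding. By \S\ref{sec:frob}, it remains to show that $\Theta$ is a constant $c$. The
primitive form is then $c^{-1/2}\Psi^{-1}(1)$.

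We first show that $\Theta$ has a single eigenvalue. For this we set $x=0$ and restore $q$ and $w^\perp$. The ring $\cG/z\cG$ is that of the
relative critical scheme $\Sigma$ of $W-\sum_{i\ge1}\chi_i\log\pi^{\xi_i}$ on the fibres of $\pi^w$. By \eqref{eq:poly}, it is finite over
$R_w[q^{\pm1}]$. So $K$, and with it $\Theta$, is defined for this family, and its coefficients in $z$ are holomorphic. Both pairings are flat in
$q$ and homogeneous of degree $-n$. The characteristic polynomial of $\Theta|_{z=0}$ is thus independent of $q$, and holomorphic of degree zero in
the equivariant parameters. Hence it is constant.

Any homogeneous function on $Y$ can be included among the $\varphi_i$. So \eqref{eq:KS} shows that multiplication by a function is self-adjoint
modulo $z$ for the Poincar\'e pairing, as it is for the residue pairing. Hence $\Theta|_{z=0}$ is multiplication by a holomorphic function on
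$\Sigma$, which takes finitely many values.

But $\Sigma$ is connected. Indeed, by Theorem \ref{thm:chow} its ring is the small equivariant quantum cohomology of $G/P$ with $\mathsf q$
inverted. Over $(\Frac R_\one)[[\mathsf q]]$, the quantum cohomology is a product of copies of the base ring, by localisation and Hensel's lemma.
An idempotent therefore has no pole at $\mathsf q=0$, and is determined by its value there. This value is an idempotent of $H^*_{T_G}(G/P)$, so it is
$0$ or $1$. Thus $\Theta$ has a single eigenvalue $c\ne0$ at $z=x=0$.

Return to the universal unfolding of $f_w$. By flatness in $x$ and $z$, the characteristic polynomial of $\Theta$ is constant, so $\Theta-c$ is
nilpotent. If it is nonzero, consider its leading coefficient in $z$. By flatness in $x$, this coefficient commutes with the $\varphi_i$. So it is
multiplication by a nonzero nilpotent element of the Jacobian ring of the unfolding. This is impossible, since the critical space of a universal
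unfolding is smooth. Hence $\Theta=c$. \qed

\subsection{Proof of the classical correspondence}

Identify $G_0(f_w)[z^{-1}]$ with $H^*_\orb(X_w)[z^{\pm1}]$ by $\Psi$. Let $V_\beta$ be spanned by the $z^ja$ with $j+\deg a\le\beta$. Each $V_\beta$ is
finitely generated over $\CC[z^{-1}]$, and $zV_\beta=V_{\beta+1}$. Moreover,
\[
 \nabla_{z\partial_z}(z^ja)=(j+\deg a)\,z^ja-z^{j-1}c_1(X_w)\star a .
\]
As $X_w$ is Fano, $a\star b$ equals the orbifold cup product $a\cup b$ plus terms of lower degree. So $\nabla_{z\partial_z}$ preserves $V_\beta$, and
$\nabla_{z\partial_z}-\beta$ is nilpotent on $V_\beta/V_{<\beta}$. These properties characterise the Malgrange--Kashiwara filtration.

By \eqref{eq:KS}, $\Psi$ induces a ring isomorphism $\Jac(f_w)\simeq(H^*_\orb(X_w),\star)$. Under it, the filtration induced by $V_\bullet$ is the
filtration by orbifold degree, whose graded ring is $(H^*_\orb(X_w),\cup)$. The pairings agree up to the constant $c$. This proves Theorem
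\ref{thm:classical}. \qed

\end{document}
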